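\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}~}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}~}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{{\rm Cay}}

\begin{document}

\title{Multiplicity-free groups and weakly distance-transitive digraphs of given valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite multiplicity-free permutation group preserving a connected digraph of valency $k$ is, modulo blocks of bounded size, a regular abelian group extended by a group of bounded order. The bounds depend only on $k$, and neither primitivity nor a growth condition is assumed. Consequently, a commutative weakly distance-transitive digraph of valency $k$ and diameter $D$ has $O_k(D^2)$ vertices. For every $k$, we determine all but finitely many such digraphs with girth at least $3$ and one type of arcs.
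\end{abstract}

\section{Introduction}

Unless it arises as a limit, a digraph $\Gamma$ is finite, simple and strongly connected. Paths are directed and may repeat vertices. Let $\partial(x,y)$ be the least length of a path from $x$ to $y$. The pair $(\partial(x,y),\partial(y,x))$ is the \emph{two way distance} from $x$ to $y$, and $\Gamma_{i,j}$ is the set of pairs of vertices at two way distance $(i,j)$. \emph{Valency} means out-valency, and the \emph{girth} $g$ is the least length of a circuit. The digraph has \emph{one type of arcs} if its arc set is $\Gamma_{1,g-1}$.

Following Wang and Suzuki \cite{WS}, $\Gamma$ is \emph{weakly distance-regular} if the nonempty relations $\Gamma_{i,j}$ form an association scheme, and \emph{weakly distance-transitive} if they are the orbitals of ${\rm Aut}\,\Gamma$. It is \emph{commutative} if the scheme is. A finite transitive group is \emph{multiplicity-free} if its permutation character is, or equivalently, if its orbitals form a commutative scheme.

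These digraphs have been classified one valency at a time. Valency $2$ was settled in \cite{WS,Su}. The commutative case of valency $3$ was settled by Wang \cite{Wa} and by Yang, Lv and Wang \cite{YLW1,YLW2}; see also Hirasaka \cite{Hi} for primitive schemes. Fan, Wang and Yang \cite{FWY} allowed any valency $k$ with one type of arcs, provided that two vertices at two way distance $(2,g-2)$ are joined by at least $k-2$ paths of length $2$.

For undirected graphs there are theorems covering all valencies. For each $k\geq3$ there are only finitely many distance-transitive graphs of valency $k$ \cite{Ca,CPSS}, and indeed only finitely many distance-regular ones \cite{BDKM}. For digraphs this fails, since \cite{YLW2} contains infinite families of valency $3$. The problem is then to say which infinite families can occur in a given valency. We answer this for commutative weakly distance-transitive digraphs, up to blocks of bounded size, by means of a theorem on all multiplicity-free groups.

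\begin{thm}\label{Main}
For each $k$ there is a constant $c=c(k)$ with the following property. Let $G$ be a finite multiplicity-free permutation group on $X$ which preserves a connected digraph of valency at most $k$. Then $X$ has a $G$-invariant partition into blocks of size at most $c$, on which $G$ induces a group $T\rtimes W$ with $T$ regular abelian and $|W|\leq c$. In particular, every subdegree of $G$ is at most $c^2$.
\end{thm}

It follows that a ball of radius $t$ in the underlying graph has at most $c(2t+1)^k$ vertices. So graphs of bounded valency admitting multiplicity-free groups never form a family of expanders. Counting two way distances gives the next result.

\begin{cor}\label{quadratic}
A commutative weakly distance-transitive digraph of valency $k$ and diameter $D$ has at most $c^2(D+1)^2$ vertices. Its quotient by a system of blocks of size at most $c$ is a Cayley digraph of an abelian group.
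\end{cor}

For one type of arcs we can also determine the blocks.

\begin{thm}\label{onetype}
Fix $k$. With finitely many exceptions, a commutative weakly distance-transitive digraph of valency $k$ and girth $g\geq3$ with one type of arcs is isomorphic to one of the following:
\begin{itemize}
\item[{\rm(i)}] $\Cay(\Z_g\times\Z_k,\{1\}\times\Z_k)$.
\item[{\rm(ii)}] $\Cay(\Z_n\times\Z_n,\{(1,0),(0,1),(-1,-1)\})$, where $k=3$ and $3\nmid n$.
\item[{\rm(iii)}] $\Cay(\Z_n\times\Z_{3n},\{(0,1),(1,1),(-1,-2)\})$, where $k=3$.
\end{itemize}
\end{thm}

Thus, within this class, the two toroidal families of \cite{YLW2} have no counterpart in any other valency. The digraphs in (iii) are weakly distance-transitive, with $3n^2$ vertices and diameter $2n$. Hence the exponent in Corollary \ref{quadratic} is best possible.

For primitive groups, the bound on subdegrees in Theorem \ref{Main} follows from the Sims conjecture, proved in \cite{CPSS}. Distance-transitive graphs reduce to the primitive case in at most two steps \cite{Sm}. A multiplicity-free group, however, may have arbitrarily long chains of block systems, and the digraphs in (i) show that its point stabilizers need not be bounded. Tessera and Tointon \cite{TT} obtained conclusions similar to ours for vertex-transitive graphs under a growth hypothesis. Our main task is to prove that slow growth is automatic. Regular trees show that finiteness is essential here.

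We do not prove these results for weakly distance-regular digraphs without a group. Theorem \ref{Main} for arbitrary commutative schemes would contain the commutative case of Babai's conjecture on valencies (see \cite[Section 11]{BDKM}). Our constants are not explicit, and through \cite{CPSS} we use the classification of finite simple groups.

Commutativity does not follow from weak distance-transitivity. The following example, modelled on the construction of Praeger and Xu \cite{PX}, shows this for valency $4$. It is not used later.

\begin{example}
{\rm Let $r\geq7$. On $\Z_r\times\Z_2\times\Z_4$, draw arcs from $(i,\epsilon,a)$ to $(i,\epsilon+1,a)$, to $(i,\epsilon,a+1)$, and to the two vertices $(i+1,\epsilon',a')$ with $a'+2\epsilon'=a$. The shift of $i$ is an automorphism. So is the translation of each layer $i$ by $(\epsilon_i,a_i)$, provided that $a_{i+1}+2\epsilon_{i+1}=a_i$ for all $i$. These maps generate a transitive group. The orbits of the stabilizer of the origin, and their two way distances from it, are as follows.
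\begin{center}
\begin{tabular}{|c|c|c|}\hline
Layer & Orbit determined by & Two way distances\\\hline
$0$ & $(\epsilon,a)$ & $(\epsilon,\epsilon)$, and $(\epsilon+a,\epsilon+4-a)$ for $a=1,2,3$\\
$1$ & $a+2\epsilon$ & $(1,r-1),(2,r),(2,r-1),(3,r)$\\
$2\leq i\leq r-2$ & $a\bmod 2$ & $(i,r-i),(i+1,r-i+1)$\\
$r-1$ & $a$ & $(r-1,1),(r,2),(r-1,2),(r,3)$\\\hline
\end{tabular}
\end{center}
All these values differ, so the digraph is weakly distance-transitive. It is not commutative: the origin and $(0,1,0)$ are related by $\Gamma_{1,r-1}\Gamma_{r-1,1}$ but not by $\Gamma_{r-1,1}\Gamma_{1,r-1}$.}
\end{example}

We now fix notation and list the results that we quote.

For relations $U,V$ on a set $X$, we write $UV$ for their composite, $U^*$ for the converse of $U$, and $U(x)=\{y\mid(x,y)\in U\}$. The diagonal is $\Delta$. We call $(X,G,S)$ a \emph{Gelfand triple} if
\begin{itemize}
\item $G$ is a transitive permutation group on the possibly infinite set $X$;
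\item $S$ is a reflexive symmetric $G$-invariant relation, with $S(x)$ finite and $\bigcup_tS^t=X\times X$;
\item $UV=VU$ for all $G$-invariant relations $U,V$.
\end{itemize}
A \emph{walk} is a sequence of points whose consecutive pairs lie in $S$. The triple has \emph{polynomial growth} if $|S^t(x)|$ is bounded by a polynomial in $t$. In Theorem \ref{Main}, the arc set $R$ gives a Gelfand triple with $S=\Delta\cup R\cup R^*$ and $|S(x)|\leq2k+1$.

A \emph{congruence} is a $G$-invariant equivalence relation $E$, and its classes are \emph{blocks}. The quotient $X/E$, with the induced group and relation, is again a Gelfand triple. Since $ES=SE$, a walk in $X/E$ lifts to a walk from any point of its first block. For a block $B$, the relations on $B$ invariant under its stabilizer are the restrictions of the $G$-invariant relations inside $E$, so they also commute.

\begin{lemma}\label{known}
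The following hold.
\begin{itemize}
\item[{\rm(i)}] {\rm(\cite{CPSS})} If a finite primitive group has a nontrivial suborbit of length at most $d$, then the order of a point stabilizer is bounded in terms of $d$.
\item[{\rm(ii)}] {\rm(\cite{Tr2}; see \cite[Theorem 2.1]{TT})} Let $G$ be a vertex-transitive group of automorphisms of a connected locally finite graph of polynomial growth. Then $G$ has a normal subgroup with finite orbits such that the group induced by $G$ on the set of these orbits has finite point stabilizers.
\item[{\rm(iii)}] {\rm(\cite{Ne2})} If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index.
\item[{\rm(iv)}] {\rm(\cite{Ne1})} In a finitely generated group with finite conjugacy classes, the elements of finite order form a finite subgroup with free abelian quotient.
\end{itemize}
\end{lemma}

\noindent\textbf{Outline of the proofs.} In Section 2 we pass from a sequence of finite Gelfand triples to a local limit, as is done for vertex-primitive graphs in \cite{GLPST}. The key statement is Lemma \ref{growth}, which says that the limit has polynomial growth. From it we deduce Theorem \ref{Main}.

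In Section 3 we prove Theorem \ref{onetype}. The arcs project to one orbit of a finite group on a lattice, and the proof has four cases according to this orbit.

In Section 4 we prove Lemma \ref{growth}. We show that a finite Gelfand triple is built from a point by a bounded number of coverings and primitive extensions, and that both operations preserve polynomial growth in the limit.

\section{Local limits}

We call a Gelfand triple \emph{flat} if it has a congruence $E$ with finite blocks and an identification $X/E=\Z^e$ under which $G$ induces the affine group $\Z^e\rtimes W$, with $W\leq{\rm GL}_e(\Z)$ finite. A flat triple has polynomial growth.

Monod \cite[Appendix]{Mo} proved that finitely generated discrete Gelfand pairs are virtually abelian. The first case of the next lemma is a version of that result, and we include a proof of the form we need.

\begin{lemma}\label{flat}
A Gelfand triple is flat if it has finite point stabilizers or polynomial growth.
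\end{lemma}
\pf By Lemma \ref{known} (ii) we may assume that $H=G_x$ is finite. Then $G$ is generated by the finite set $\{u\in G\mid ux\in S(x)\}$.

Fix $s\in G$. For each $u\in G$, commutativity gives $HuHsH=HsHuH$, so $u(sh)u^{-1}\in HsH$ for some $h\in H$. As $HsH$ is finite, $G$ is covered by finitely many cosets of the centralizers of the elements $sh$. By Lemma \ref{known} (iii), some $sh$ lies in the normal subgroup $C$ of elements with finitely many conjugates. Hence $G=CH$, and $C$ is transitive and finitely generated.

By Lemma \ref{known} (iv), the torsion subgroup $K$ of $C$ is finite and $C/K\cong\Z^e$. It is normal in $G$ and contains $C\cap H$. So $C/K$ acts regularly on the set of $K$-orbits, and the group induced by $G$ on this set is the semidirect product of $C/K$ with the image of $H$.\qed

Let $(X_n,G_n,S_n)$ be finite Gelfand triples with $|S_n(x)|$ bounded. Fix a nonprincipal ultrafilter on the indices; \emph{almost all} will refer to it. The ultraproduct of the $G_n$ acts on the ultraproduct of the graphs $(X_n,S_n)$. Let $(X,S)$ be a connected component of the latter, and let $G$ be the group induced on $X$ by its stabilizer. We call $(X,G,S)$ the \emph{local limit}.

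For fixed $t$ and almost all $n$, a ball $S^t(x)$, together with the permutation group induced on it by $G_x$, is isomorphic to the corresponding object in $X_n$. Thus finitely many orbitals of $G$, and their composites, are copied in almost all $X_n$. In particular, the local limit is a Gelfand triple.

\begin{lemma}\label{growth}
The local limit has polynomial growth.
\end{lemma}

The proof is given in Section 4.

By Lemmas \ref{flat} and \ref{growth}, the local limit is flat. Fix $E$, $e$ and $W$ as in the definition, and let $b$ be the size of the blocks of $E$.

\begin{prop}\label{torus}
For almost all $n$, there are a congruence $E_n$ on $X_n$ with blocks of size $b$ and a $W$-invariant subgroup $L_n\leq\Z^e$ such that $X_n/E_n=\Z^e/L_n$, and $G_n$ induces on this set the same group as $\Z^e\rtimes W$. These identifications converge to $X/E=\Z^e$. In particular, each nonzero vector lies outside almost all $L_n$.
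\end{prop}
\pf The relation $E$ is a finite union of orbitals. For almost all $n$, its copy $E_n$ is a congruence with blocks of size $b$. Let $P_n$ be the group induced on $X_n/E_n$. The local limit of these quotients is $\Z^e$ with the group $P=\Z^e\rtimes W$.

The neighbours of $0$ generate $\Z^e$, so only the identity of $P$ fixes a ball of radius $1$ pointwise. Hence, for almost all $n$, an element of $P_n$ fixing a ball of radius $1$ pointwise also fixes the concentric ball of radius $2$. By connectedness it is the identity.

It follows that $P$ embeds in the ultraproduct of the $P_n$, with $W$ as the full stabilizer of the base point. Since $P$ is finitely presented, the embedding is given by homomorphisms $P\to P_n$. For almost all $n$, the image contains the stabilizer of the base point and moves this point to each of its neighbours, so it is all of $P_n$. Take for $L_n$ the stabilizer of the base point in $\Z^e$.\qed

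\noindent\textbf{Proof of Theorem \ref{Main}.}~Suppose that, for some $k$ and every $n$, the conclusion with $c=n$ fails for a group $G_n$ on $X_n$. By Proposition \ref{torus}, it holds for almost all $n$ with $T=\Z^e/L_n$ and $c=\max\{b,|W|\}$. This is a contradiction.\qed

\section{One type of arcs}

Let $\Gamma_1,\Gamma_2,\ldots$ be pairwise nonisomorphic digraphs satisfying the hypotheses of Theorem \ref{onetype}, and let $G_n={\rm Aut}\,\Gamma_n$. We shall show that either $k=3$, or almost all $\Gamma_n$ are as in (i). This proves the theorem, since for $k=3$ it is contained in \cite[Theorem 1.1]{YLW2}.

We keep the notation of Section 2. Here $X$ is infinite, so $e\geq1$. Statements about $\Gamma_n$ are meant for almost all $n$. In particular, vectors of bounded length which are congruent modulo $L_n$ are equal. We write $R$ for the arc set of $X$ or of $\Gamma_n$; it is a single orbital. Fix a $W$-invariant inner product on $\mathbb{R}^e$.

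The \emph{displacement} of a pair $(x,y)$ is the block of $y$ minus the block of $x$, taken in $\Z^e$ or in $\Z^e/L_n$. Pairs in one orbital have displacements in one $W$-orbit. So the displacements of the arcs of $X$ form a $W$-orbit $O$ which generates $\Z^e$. The \emph{word} of a path in $X$ or $\Gamma_n$ is the sequence of elements of $O$ given by its arcs.

Since $ER=RE$, every $o\in O$ occurs at every vertex. Since $R$ is an orbital, each vertex has exactly $k/|O|$ outgoing and $k/|O|$ incoming arcs with displacement $o$. Thus the arcs from a block to its translate by $o$ form a regular bipartite graph, in which every arc lies in a perfect matching. By composing such matchings, a word $\alpha$ gives a bijection from any block to its translate by the sum of $\alpha$, such that each vertex is joined to its image by a path with word $\alpha$. We call it an \emph{$\alpha$-matching}. One of these paths may be prescribed.

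\begin{lemma}\label{pigeon}
The following hold in $X$ and in $\Gamma_n$.
\begin{itemize}
\item[{\rm(i)}] Let $Q_1\cdots Q_M$ be a path cut into $M=b!$ segments, and let $\alpha_i$ be a rearrangement of the word of $Q_i$. Then, for some $0\leq i<j\leq M$, the ends of $Q_{i+1}\cdots Q_j$ are joined by a path with word $\alpha_{i+1}\cdots\alpha_j$.
\item[{\rm(ii)}] If the words $\alpha\beta$ and $\alpha'\beta'$ have sum zero, then for some $t\geq1$ both $\alpha^t\beta^t$ and $(\alpha')^t(\beta')^t$ are words of closed paths.
\end{itemize}
\end{lemma}
\pf Let $B_0,\ldots,B_M$ be blocks and $\varphi_i,\psi_i:B_{i-1}\to B_i$ bijections. If $M\geq b!$, then two of the permutations $(\varphi_i\cdots\varphi_1)^{-1}\psi_i\cdots\psi_1$ of $B_0$, for $0\leq i\leq M$, coincide. So
$$\varphi_j\cdots\varphi_{i+1}=\psi_j\cdots\psi_{i+1}\quad\mbox{for some }i<j.$$
If $M\geq(b!)^2$, the same $i,j$ can be found for two such systems at once.

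For (i), let $\varphi_i$ be a matching containing $Q_i$, and let $\psi_i$ be an $\alpha_i$-matching. For (ii), let $\varphi_i$ be an $\alpha$-matching and $\psi_i$ the inverse of a $\beta$-matching. Do the same for $\alpha',\beta'$, and put $t=j-i$.\qed

Let $\bar o$ be the sum of the elements of $O$. There are four cases:
\begin{itemize}
\item[C1)] $\bar o\neq0$ and $e=1$.
\item[C2)] $\bar o\neq0$ and $e\geq2$.
\item[C3)] $\bar o=0$ and $e=1$.
\item[C4)] $\bar o=0$ and $e\geq2$.
\end{itemize}

In C3 and C4, a word listing $O$ has sum zero, so its matchings permute a block. Iterating one through a given arc shows that every arc of $X$ lies on a circuit. Hence distances in $X$ are finite, and each of them agrees with its copy in almost all $\Gamma_n$. In these two cases $X$ is therefore an infinite weakly distance-transitive digraph of girth at least $3$.

\subsection{The case C1}

\begin{prop}\label{C1}
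If {\rm C1} holds, then $\Gamma_n$ is as in Theorem {\rm\ref{onetype} (i)}.
\end{prop}
\pf Here $|O|=1$, so $RR^*=R^*R$ generates a congruence $F\subseteq E_n$ on $\Gamma_n$. Its blocks have size $b'\leq b$. Since $R^*FR\subseteq F$, all arcs leaving an $F$-block end in one $F$-block. So $\Gamma_n/F$ is a circuit, and its length $m$ tends to infinity.

Let $A$ be the adjacency matrix of $\Gamma_n$, and let $\Pi$ be the orthogonal projection onto the functions constant on the $F$-blocks. The matrices $A$, $A^{\top}$ and $\Pi$ commute. Put $\theta=\|A(I-\Pi)\|$, so that $\|A^j(I-\Pi)\|=\theta^j$. On each $F$-block, $AA^{\top}$ is an irreducible nonnegative integer matrix with row sums $k^2$. Hence $\theta<k$, and $\theta$ has only finitely many possible values.

The $(x,y)$-entry of $A^j\Pi$ is $k^j/b'$ when $y$ lies $j$ blocks ahead of $x$. So there is a $j_0$, independent of $n$, such that for $j\geq j_0$ every such pair is joined by a path of length $j$. If $m\geq2j_0$, then all pairs with $y$ lying $j_0$ blocks ahead of $x$ have two way distance $(j_0,m-j_0)$. Thus $A^{j_0}$ is constant on these pairs, which means that $A^{j_0}=A^{j_0}\Pi$. We get $\theta=0$ and $A=A\Pi$, so consecutive $F$-blocks are completely joined.\qed

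\subsection{The case C2}

\begin{prop}\label{C2}
The case {\rm C2} does not occur.
\end{prop}
\pf All elements of $O$ have the same length $\rho$ and the same positive inner product with $\bar o$. So there is a $W$-invariant linear form ${\rm ht}$, the \emph{height}, which is $1$ on $O$. The length of a word is the height of its sum. Hence the girth $g$ of $\Gamma_n$ tends to infinity, and paths of bounded length in $\Gamma_n$ are shortest paths. We work in $\Gamma_n$, and call a path \emph{straight} if its word is constant.

\step{1} \emph{Every circuit of length $g$ is straight.}

A path of length $2$ is straight exactly when its displacement lies in $2O$. The paths of length $2$ on circuits of length $g$ all have their ends in the orbital $\Gamma_{2,g-2}$. So it suffices to find one straight path among them. On a circuit of length $g$, take $b!$ consecutive segments of length $|O|+1$. Rearrange the word of each so that two equal letters are adjacent. Lemma \ref{pigeon} (i) gives a circuit of length $g$ containing a straight path of length $2$.

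\medskip
Choose an integer $a$ with $a|o-o'|>2\rho$ for all distinct $o,o'\in O$, and put $\ell=(a+1)\,b!$. Call $v\in\Z^e$ \emph{deep} if $|wv-v|>2\ell\rho$ for all $w\in W\setminus\{1\}$.

\step{2} \emph{Fix a deep vector $v$. If some path from $x$ to $y$ has a word with sum $v$, then every shortest path $Q$ from $y$ to $x$ is straight.}

The length $|Q|$ is at least $g-{\rm ht}(v)$, so it is large. Call a path \emph{flexible} if its ends are joined by a path of the same length with a different word. We claim that $Q$ has no flexible subpath of length $j\leq\ell$.

Otherwise, let $U$ be the orbital of the ends of such a subpath. By commutativity, $(y,x)\in UR^{|Q|-j}$. So there are two shortest paths from $y$ to $x$ whose words differ within the first $j$ letters. At some common position $i\leq j$ they pass through vertices with displacements $v+v_1\neq v+v_2$ from $x$, where $|v_1|,|v_2|\leq\ell\rho$. Both vertices have two way distance $({\rm ht}(v)+i,|Q|-i)$ from $x$. Hence $w(v+v_1)=v+v_2$ for some $w\neq1$, which is impossible for deep $v$. This proves the claim.

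Suppose that $Q$ has no straight subpath of length $a$. Then the word of each of its first $b!$ segments of length $a$ has a different rearrangement. Lemma \ref{pigeon} (i) now contradicts the claim.

So if $Q$ is not straight, it has a subpath with word $o^ao'$ or $o'o^a$, where $o'\neq o$. Consider the first form; the second is symmetric. Let $V$ be the orbital of the ends of the straight part. Since $VR=RV$, the ends of the subpath are also joined by a path with word $o''(wo)^a$, for some $o''\in O$ and $w\in W$. Then $a(wo-o)=o'-o''$, so $wo=o$ and $o''=o'$. Thus the subpath is flexible, contrary to the claim.

\step{3} \emph{The contradiction.}

Fix an integer $N>eb|W|$ and linearly independent $o_1,\ldots,o_e\in O$. Consider the vectors $\sum a_io_i$ with positive integer coefficients and height $J$. Their number has order $J^{e-1}$. Only $O(J^{e-2})$ of them are not deep, since those lie within bounded distance of finitely many proper linear subspaces. As $e\geq2$, we can fix $J$ and $N|O|+1$ deep vectors $v_s$ of this form in distinct $W$-orbits.

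Fix a vertex $x$. Every arc lies on a circuit of length $g$, which is straight by Step 1. For $v_s=\sum a_io_i$, start at $x$ and follow such a circuit with word $o_i^g$ for $a_i$ steps, for $i=1,\ldots,e$ in turn. We reach a vertex $y_s$ whose two way distance from $x$ is $(J,l_s)$, with $l_s\leq eg$. The $l_s$ are distinct, because the $v_s$ lie in distinct orbits. By Step 2, $v_s+l_so\in L_n$ for some $o\in O$ depending on $s$.

Some $o$ occurs for $N+1$ values of $s$. Two of these, say $s$ and $s'$, satisfy $0<d\leq eg/N$, where $d=l_s-l_{s'}$. Then $do+v_s-v_{s'}\in L_n$. Since $O$ is a spanning orbit, the average of any vector $u$ over $W$ is ${\rm ht}(u)\bar o/|O|$. Summing over $W$ therefore gives
$$d\sum_{w\in W}wo\in L_n.$$
So a word of length $d|W|$ has a matching which permutes a block. A cycle of this permutation yields a closed path of positive length at most $bd|W|<g$, a contradiction.\qed

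\subsection{The case C3}

\begin{prop}\label{C3}
The case {\rm C3} does not occur.
\end{prop}
\pf Here $O=\{o,-o\}$ with $o=1$. If $(x,y)$ has displacement $v$ in $X$, then $\partial(x,y)-|v|$ is nonnegative and even. By Lemma \ref{pigeon} (ii), there is a closed path $(x_0,x_1,\ldots,x_{2t}=x_0)$ with word $o^t(-o)^t$. Choose $t\geq1$ minimal. Since the girth is at least $3$, we have $t\geq2$.

The pair $(x_0,x_t)$ has displacement $t$ and two way distance $(t,t)$. The pair $(x_1,x_{t+1})$ has displacement $t-2$, so its two way distance is different. Both of its distances are at most $t$, and hence one of them is $t-2$. Replace the corresponding half of the closed path by a shortest path. Up to a cyclic shift, the result has word $o^{t-1}(-o)^{t-1}$, against the choice of $t$.\qed

\subsection{The case C4}

\begin{lemma}\label{triangle}
If {\rm C4} holds, then $e=2$, $O=\{o_1,o_2,o_3\}$, and $W$ is the symmetric group on $O$.
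\end{lemma}
\pf The convex hull of $O$ has $0$ in its interior. Let $\nu(v)$ be the least $t\geq0$ with $v\in t\,{\rm conv}(O)$. A word with sum $v$ has length at least $\nu(v)$. For rational $v$, equality is attained after $v$ is replaced by a suitable positive multiple.

Put $f(v)=(\nu(v),\nu(-v))$. We claim that rational vectors $v,v'$ with $f(v)=f(v')$ lie in one $W$-orbit. After scaling, each $u\in\{\pm v,\pm v'\}$ is the sum of a word of length $\nu(u)$. Lemma \ref{pigeon} (ii) gives two pairs in $X$, with displacements $tv$ and $tv'$, which both have two way distance $tf(v)$. The claim follows.

The map $f$ is piecewise linear with rational coefficients. By the claim, it is injective on every open set on which it is linear. Hence $e=2$ and $-1\notin W$. The rotation subgroup of $W$ then has order $1$ or $3$. Since $O$ spans the plane and has sum zero, $|O|\geq3$. So either $|O|=3$, or $O$ is a regular orbit of a dihedral group of order $6$.

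In the second case, a mirror of $W$ meets two sides of the hexagon ${\rm conv}(O)$ at right angles, in their midpoints. Near the mirror, $f$ is then constant in the perpendicular direction, which is impossible. So $O$ is an equilateral triangle. All six of its symmetries preserve $\Z^2$ and $f$, and the claim shows that they lie in $W$.\qed

\begin{prop}\label{C4}
If {\rm C4} holds, then $k=3$.
\end{prop}
\pf Fix $x\in X$. For $p,q\geq0$, let $B(p,q)$ be the block at displacement $po_1-qo_3$ from $x$. These vectors represent the $W$-orbits, each once. Therefore
\begin{equation}\label{sep}
\mbox{vertices in different blocks $B(p,q)$ have different two way distances from $x$.}
\end{equation}
The letters $o_1,o_2,o_3$ change $(p,q)$ by $(1,0)$, $(-1,1)$, $(0,-1)$. Each changes $p+2q$ by $1$ or $-2$, and $2p+q$ by $2$ or $-1$. So the two way distance from $x$ to $y\in B(p,q)$ has the form
$$(p+2q+3i,\ 2p+q+3j),\qquad i,j\geq0.$$
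We call $(i,j)$ the \emph{error} of $y$, and say that $y$ is \emph{exact} if $i=j=0$. The displayed pair is the two way distance that an exact vertex would have for the coordinates
\begin{equation}\label{shift}
(p-i+2j,\ q+2i-j).
\end{equation}
Lifting the words $o_1^{p+q}o_2^q$ and $o_2^po_3^{p+q}$ shows that each block contains a vertex with $i=0$ and a vertex with $j=0$. Distances within blocks are bounded, so $i,j\leq C$ for a constant $C$. Call $(p,q)$ \emph{good} if all vertices of $B(p,q)$ are exact.

\step{1} \emph{Some $(p_0,q_0)$ is good.}

Otherwise at least two errors occur in each block. By (\ref{sep}), the blocks with $p,q<t$ then give at least $2t^2$ distinct integer points (\ref{shift}). These lie in a square of side $t+3C$, which is impossible for large $t$.

\step{2} \emph{If $p+q$ is large, then $(p,q)$ is good.}

Let $p\geq p_0+q_0$. From every vertex of $B(p,q)$, a path using only $o_2$ and $o_3$ leads to $B(p_0,q_0)$. Each of its arcs lowers $2p+q$ by $1$. Hence all vertices of $B(p,q)$ have $j=0$, and one of them is exact. If $p\geq p_0+q_0+C$, a vertex with $i>0$ would have the same two way distance as an exact vertex of $B(p-i,q+2i)$, contrary to (\ref{sep}). So $(p,q)$ is good for large $p$. Reversing all arcs gives the same for large $q$.

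\step{3} \emph{If $p+q\geq2$, then $(p,q)$ is good, and every vertex of $B(1,0)$ is an out-neighbour of $x$.}

We use downward induction on $s=p+q\geq1$. Suppose that all pairs with sum larger than $s$ are good, and let $y\in B(p,q)$. It has an in-neighbour in $B(p,q+1)$ and an out-neighbour in $B(p+1,q)$. So $i,j\leq1$. For the errors $(1,1)$, $(1,0)$, $(0,1)$, the points (\ref{shift}) are
$$(p+1,q+1),\qquad(p-1,q+2),\qquad(p+2,q-1).$$
By (\ref{sep}), the first error is impossible, the second forces $p=0$, and the third forces $q=0$. In particular, $(p,q)$ is good if $p,q\geq1$.

If $s\geq2$, each vertex of $B(s,0)$ has an out-neighbour in $B(s-1,1)$, and each vertex of $B(0,s)$ has an in-neighbour in $B(1,s-1)$. These neighbours are exact, which excludes the remaining errors. If $s=1$, we have shown that $i=0$ throughout $B(1,0)$. This completes Step 3.

\medskip
Thus any two blocks joined by an arc are completely joined. A vertex of $B(0,0)$ other than $x$ would have two way distance $(3,3)$ from $x$, as the vertices of $B(1,1)$ do. By (\ref{sep}) we get $b=1$, and so $k=|O|=3$.\qed

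Propositions \ref{C1}, \ref{C2}, \ref{C3} and \ref{C4} together prove Theorem \ref{onetype}.

\section{Proof of Lemma \ref{growth}}

The first lemma takes the place of Smith's reduction \cite{Sm}. Its point is that the length of the chain does not depend on $|X|$.

\begin{lemma}\label{chain}
Let $(X,G,S)$ be a finite Gelfand triple with $|S^2(x)|\leq m$. Then there are congruences
$$X\times X=E_0\supseteq F_0\supseteq E_1\supseteq F_1\supseteq\cdots\supseteq E_m\supseteq F_m=\Delta$$
with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $i<m$, the stabilizer of an $F_i$-block induces, on the $E_{i+1}$-blocks inside it, a group whose point stabilizers have order bounded in terms of $m$.
\item[{\rm(ii)}] $E_i\cap S^2\subseteq F_i$ for all $i$.
\end{itemize}
\end{lemma}
\pf Given $E_i$, let $F_i$ be the congruence generated by $E_i\cap S^2$. This gives (ii). If $F_i=\Delta$, put $E_{i+1}=\Delta$. Otherwise let $E_{i+1}$ be maximal among the congruences properly contained in $F_i$. In that case some pair $(x,y)\in E_i\cap S^2$ lies outside $E_{i+1}$. So the valency of $E_i\cap S^2$ decreases strictly as long as $F_i\neq\Delta$, and hence $F_m=\Delta$.

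If $F_i\neq\Delta$, the group in (i) is primitive by the maximality of $E_{i+1}$. Since walks lift, a ball of radius $2$ in $X/E_{i+1}$ has at most $m$ points. The pair $(x,y)$ therefore gives a nontrivial suborbit of length at most $m$. Now (i) follows from Lemma \ref{known} (i).\qed

The next lemma treats the two kinds of step in this chain. The end of its proof adapts the collecting argument of Dietzmann's lemma; compare also Trofimov's theorem on bounded automorphisms \cite{Tr1}.

\begin{lemma}\label{extension}
Let $E$ be a congruence of a Gelfand triple $(X,G,S)$ such that $X/E$ has polynomial growth. Then $X$ has polynomial growth under either of the following conditions.
\begin{itemize}
\item[{\rm(i)}] The stabilizer of a block induces on it a group with finite point stabilizers.
\item[{\rm(ii)}] $E\cap S^2=\Delta$.
\end{itemize}
\end{lemma}
\pf Fix $x\in X$, and let $B=E(x)$ and $Y=X/E$. The ball $S^t(x)$ meets polynomially many blocks, each in at most $|B\cap S^{2t}(x)|$ points. So it suffices to bound $|B\cap S^t(x)|$ by a polynomial.

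\step{1} \emph{There is an integer $r$ such that every closed walk of length $t$ in $Y$ can be reduced to the walk of length $0$ by at most $rt^2$ moves. Here a move replaces a subwalk of length at most $r$ by a walk of length at most $r$ with the same ends.}

By Lemma \ref{flat}, $Y$ maps onto $\Z^e$ with fibres of bounded diameter. Choose a representative in each fibre, including the base point of the walk. For each edge of the standard grid, join the two representatives by a walk of bounded length. With $O(t)$ moves of bounded size, the given walk can be made to follow a closed grid walk of length $O(t)$. The latter is removed by $O(t^2)$ interchanges and cancellations of consecutive steps, each of which is a move of bounded size.

\step{2} \emph{Put $U=E\cap S^{2r}$. Then $E\cap S^t\subseteq U^{rt^2}$.}

Suppose that $(y',y)\in U$ and $(y,z)\in S$. Since $US=SU$, there is a $z'$ with $(y',z')\in S$ and $(z',z)\in U$. By repeating this we obtain:
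\begin{equation}\label{follow}
\begin{array}{c}
\mbox{if $(y',y)\in U$, then for every walk from $y$ there is a walk from $y'$}\\
\mbox{with the same image in $Y$ and a $U$-related end.}
\end{array}
\end{equation}
Now take a walk in $X$ of length $t$ with both ends in one block, and apply a move to its image. Lift the new subwalk from the point where the old one starts. The ends of the two subwalks are $U$-related. By (\ref{follow}), we get a lift of the whole new walk which has the same start and whose end is $U$-related to the old end. After at most $rt^2$ moves the end coincides with the start. This proves Step 2.

\step{3} \emph{The conclusion under condition} (i).

By Step 2, $U$ generates $E$. So $B$, with the induced group and the relation $U$, is a Gelfand triple with finite point stabilizers. It has polynomial growth by Lemma \ref{flat}. The required bound follows from $B\cap S^t(x)\subseteq U^{rt^2}(x)$.

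\step{4} \emph{The conclusion under condition} (ii).

A walk in $Y$ now has a unique lift from each point of its first block. So each closed walk at $B$ defines a permutation of $B$, which is unchanged when a step followed by its reverse is deleted. Let $\Phi$ be the set of permutations defined by the walks $\alpha\gamma\alpha^{-1}$, where $\alpha$ is any walk from $B$ and $\gamma$ is a closed walk of length at most $2r$. Then $1\in\Phi$, and $\Phi\varphi=\varphi\Phi$ for $\varphi\in\Phi$. A move multiplies the permutation of a closed walk by an element of $\Phi$. Hence
$$B\cap S^t(x)\subseteq\Phi^{rt^2}x.$$
The ends of a lift of $\gamma$ are $U$-related, so (\ref{follow}) applied to $\alpha^{-1}$ gives $\Phi x\subseteq U(x)$. Thus $\Phi x=\{\varphi_1x,\ldots,\varphi_hx\}$ for finitely many $\varphi_i\in\Phi$.

Let $y\in\Phi^sx$. Choose the lexicographically largest tuple $(a_1,\ldots,a_h)$ of nonnegative integers, with sum $a\leq s$, such that
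$$y\in\varphi_1^{a_1}\cdots\varphi_h^{a_h}\Phi^{s-a}x.$$
If $a<s$, the last factor may be replaced by some $\varphi_i$ without changing $y$. Since $\Phi\varphi_i=\varphi_i\Phi$, we can move it to the left and obtain
$$y\in\varphi_1^{a_1}\cdots\varphi_i^{a_i+1}\Phi^{s-a_1-\cdots-a_i-1}x.$$
This contradicts the choice of the tuple. So $a=s$, and $|\Phi^sx|\leq(s+1)^h$. Therefore $|B\cap S^t(x)|\leq(rt^2+1)^h$.\qed

\noindent\textbf{Proof of Lemma \ref{growth}.}~Choose $m$ with $|S_n^2(x)|\leq m$ for all $n$, and apply Lemma \ref{chain} to each $X_n$. Take the ultraproducts of the congruences and restrict them to $X$. This gives a chain
$$X\times X=E_0\supseteq F_0\supseteq E_1\supseteq\cdots\supseteq E_m\supseteq F_m=\Delta$$
on the local limit. It inherits both properties in Lemma \ref{chain}, the first because the bound on the stabilizers is independent of $n$.

The quotient $X/E_0$ is a point. Suppose that $X/E_i$ has polynomial growth. The pairs of $X$ whose images in $X/F_i$ are at distance at most $2$ form the relation $S^2F_i$, and
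$$E_i\cap S^2F_i=(E_i\cap S^2)F_i=F_i.$$
So Lemma \ref{extension} (ii) shows that $X/F_i$ has polynomial growth. If $i<m$, Lemma \ref{extension} (i) then shows the same for $X/E_{i+1}$. By induction, $X=X/F_m$ has polynomial growth.\qed

\end{document}
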